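\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\calo}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\trdeg}{tr.deg}

\title[Projections along valuations with defect]{Projections of hypersurface
singularities along valuations with defect.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In positive characteristic one can try to lower the multiplicity of a
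hypersurface by fixing a finite projection, modifying its base, and blowing up
centers of codimension two. Along a valuation the obstacle is the defect of the
projection. We prove that local uniformization with monomialization suffices to
overcome it, in every dimension, for every separable projection and every real
valuation. The same hypothesis implies the forms along real valuations of
Giraud's conjecture on the normal form of a function (which is not a $p$-th power
in the completion) and of Kato's conjecture on clean models, for characters of
order $p$. For valuations of rational rank one, non-embedded resolution is
enough. For threefolds the results are unconditional when a certain slope is
rational over the value group.
\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction.}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $S$ be a
regular local ring essentially of finite type over $k$, with quotient field $K$,
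and let $f\in S[Z]$ be monic of degree $b$. The hypersurface $f=0$ is finite over
$\Spec S$. Villamayor proposed in \cite{V} to study its $b$-fold points through
this projection, which survives permissible monoidal transformations, while
hypersurfaces of maximal contact may not exist.

Fix a real valuation $v$ of $K$ that dominates $S$. For $c\in K$ write
$f(Z+c)=Z^b+a_1(c)Z^{b-1}+\dots+a_b(c)$, and set
$$\slope(c)=\min_j \frac{v(a_j(c))}{j},\qquad \rho(f)=\sup_{c\in K}\slope(c).$$
When $b$ is prime to $p$, the Tschirnhausen substitution attains the supremum.
Whenever it is attained, one makes the coefficients $a_j(c)$ monomial by
modifying the base, and the rest is combinatorial. In general there is no best
$c$: this is the effect of the \emph{defect}. Each improvement of $c$ calls for a
new modification of the base, after which $c$ can be improved again.

One can still hope for the following statements. In each of them $R$ is a regular
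local ring with quotient field $K$, essentially of finite type over $k$, which
contains $S$ and is dominated by $v$, and $x=(x_1,\dots,x_l)$ is part of a
regular system of parameters of $R$.

\medskip
I) (\emph{Reduction of multiplicity with a fixed projection.}) If
$\rho(f)<\infty$, there is an $R$ such that the hypersurface $f=0$ in
$\Spec R[Z]$ loses all its $b$-fold points after finitely many permissible
monoidal transformations with centers of codimension two.

\smallskip
II) (\emph{Giraud's normal form.}) If $F\in K$ is not a $p$-th power in the
completion of $K$, there is a pair $(R,x)$ such that $dF=x^n\omega$, where
$n\in\ZZ^l$ and $\omega\in\Omega_R(\log x)$ does not vanish at the closed point.

\smallskip
III) (\emph{Kato's clean models.}) For $F\in K$ there is a pair $(R,x)$ on which
the character defined by $Z^p-Z=F$ is clean. Explicitly, for some $c\in K$ the
element $G=F-c^p+c$ either lies in $R$, or lies in $x^nR$ with $n\le 0$, and
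$x^{-n}dG\in\Omega_R(\log x)$ does not vanish at the closed point.
\medskip

The condition in I) holds as soon as $f$ has two different roots. Statements of
this kind have served as steps towards resolution, and they ask for more than
resolution provides. A regular model of the covering need not be finite over any
regular model of the base. Moreover, the required forms are destroyed by further
blow-ups, so it is of no use to take a sufficiently high model of $K$.

\vskip 0.5cm
{\bf On this paper.} We show that the three statements follow from local
uniformization, which we use in two forms.

\smallskip
(U) Every finite subset of the valuation ring lies in some $R$ as above.

(M) Every finite subset of $K^\times$ consists of units times Laurent monomials in
$x$, for some $(R,x)$ as above.
\smallskip

Non-embedded resolution implies (U), and log resolution implies (M). The main
result is Theorem \ref{main}: \emph{if} (M) \emph{holds for the real valuations
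of rational rank at most $r+1$ on function fields over $k$, then} I), II)
\emph{and} III) \emph{hold for all real valuations of rational rank $r$}. There
is no restriction on the dimension, the degree, the characteristic or the defect.
Theorem \ref{UM} says that (U) implies (M) in rational rank at most two. So for
valuations of rational rank one, traditionally the hardest case, non-embedded
resolution already gives the three statements. They are unconditional when $K$
has transcendence degree three and $\rho(f)$ is rational over the value group
(Corollary \ref{final}).

Let us be clear about the limits. Resolution is not proved here, and in higher
dimension it is a hypothesis. Perry and Schreieder \cite{PS} sketch a proof of it
in characteristic large with respect to the dimension, and they report (Remark 2
there) an anonymous Lean project with a proof in every positive characteristic.
We have not examined that project, and no argument below uses it. Our results are
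local along a real valuation, and we do not show that $R$ is obtained from $S$ by
blowing up regular centers.

The proof replaces the missing best substitution by a new variable $s$. The
successive improvements of $c$ define Gauss valuations $v_i$ on $K(s)$, which
converge to a valuation $v_\infty$. We uniformize $v_\infty$, and use the
resulting coordinates for $v_i$, with $i$ large. In these coordinates the
polynomial $f(Z+s)$ is independent of one variable, up to an error which no
longer matters. A general translation in that variable then leads to a valuation
that is closer to being Abhyankar, and this gives an induction.

Section 1 puts the three statements in a common form and treats the case in which
the slope is attained. Section 2 contains the translation argument. In Section 3
we show how to eliminate the variable $s$. The main theorem is proved in Section
4, and (U) is compared with (M) in Section 5. Section 6 returns to monoidal
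transformations and gives an example.

The closest earlier result is that of Cutkosky and Mourtada \cite{CM}, who lower
the multiplicity along a valuation when the projection has no defect, assuming
embedded uniformization in the base. Their hypothesis is suited to an induction
on the dimension, while ours is not. Bravo and Villamayor \cite{BrV} make the
elimination algebra monomial, and Benito and Villamayor treat the strong monomial
case \cite{BeV2} and surfaces \cite{BeV1}. The global form of II) is due to
Giraud for surfaces \cite{Gi} and to Cossart for threefolds \cite{Co}. That of
III) is due to Kato for surfaces \cite{Ka}. Induction on the transcendence defect
by means of Gauss valuations of discs comes from Kedlaya \cite{Ke} and Temkin
\cite{Te}, and $v_\infty$ is a limit valuation of the kind studied by Vaqui\'e
\cite{Va}.

\section{Frames, slopes and normal forms.}

Here I), II) and III) are reformulated as the existence of solutions to certain
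\emph{problems} (Definition \ref{problem}). A problem includes an auxiliary
element $\mu$, which will make solutions stable under small changes of $f$.

\begin{parrafo}
A \emph{valued function field} $(K,v)$ is a finitely generated field over $k$,
with a non-trivial real valuation that is trivial on $k$. We write $\calo_v$,
$\Gamma_v$, $\kappa_v$ for its ring, value group and residue field, and we extend
$v$ to an algebraic closure $\overline K$. Set
$$r(v)=\dim_\QQ(\Gamma_v\otimes\QQ),\qquad \cd(v)=\trdeg_kK-\trdeg_k\kappa_v .$$
Then $r(v)\le\cd(v)$, and $v$ is \emph{Abhyankar} if equality holds.

A \emph{regular model} is a regular local ring $(R,\m)$, essentially of finite
type over $k$, with quotient field $K$ and dominated by $\calo_v$. A \emph{frame}
$(R,x)$ is a regular model together with a part $x=(x_1,\dots,x_l)$ of a regular
system of parameters. A \emph{monomial} is the product of a unit of $R$ and some
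$x^n$, $n\in\ZZ^l$. The frame is \emph{adapted} to a finite set
$A\subset K^\times$ if each $a\in A$ is a monomial, and $a$ or $a^{-1}$ lies in
$R$. In that case $A\cap\calo_v\subset R$. Zero elements are tacitly omitted when
we list the members of such a set.
\end{parrafo}

\begin{parrafo}\label{toric}
A \emph{toric blow-up} of a frame is obtained by blowing up an ideal
$\langle x_j: j\in J\rangle$ and localizing at the center of $v$. If $x_i$ has
the least value among these generators, the other $x_j$, $j\in J$, are replaced
by $x_j/x_i$, and those which become units are discarded. Adapted frames remain
adapted, and the free module $\Omega_R(\log x)$ pulls back to the corresponding
module of the new frame.

Finitely many toric blow-ups make a given $x^n$ or its inverse regular. Indeed,
if $n$ has entries of both signs, let $J$ index one largest and one smallest
entry. Then the difference between the largest and smallest entries drops, or
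else the number of extreme entries drops. So (M) is equivalent to the existence
of a frame adapted to any $A$. Applying this to monomials of value zero, we can
also make the values $v(x_i)$ linearly independent over $\QQ$.
\end{parrafo}

\begin{parrafo}\label{slopes}
Let $f\in K[Z]$ be monic of degree $b$. By the Newton polygon,
$\slope(c)=\min_\theta v(\theta-c)$, where $\theta$ runs over the roots of $f$.
Thus $\rho(f)\le v(\theta-\theta')$ for any two roots. In the language of
\cite{V}, the slope is bounded by the value of the elimination algebra. We have
$\rho(f)=\infty$ only if $f$ is the $b$-th power of a linear polynomial over the
completion of $K$.

Let $g$ be monic of degree $b$ over a regular local ring $(R,\m)$. It has a
$b$-fold point over $\m$ if and only if, for some $\gamma\in R$, the coefficient
of $Z^{b-j}$ in $g(Z+\gamma)$ lies in $\m^j$ for all $j$. If it has none over
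$\m$, it has none at all, by semicontinuity of the order.
\end{parrafo}

\begin{definition}\label{problem}
A \emph{problem} on $(K,v)$ is a triple $(A,f,\mu)$ together with a \emph{type},
I, II or III. Here $A\subset K^\times$ is finite, $f\in K[Z]$ is monic of degree
$b$, and $\mu\in A$ satisfies $v(\mu)>\rho(f)$. In types II and III we require
$f=Z^p-\varepsilon Z-F$, with $\varepsilon=0$ and $\varepsilon=1$ respectively.

A \emph{solution} consists of a frame $(R,x)$ adapted to $A$, an element
$c\in K$, and the following.

\emph{Type} I: a monomial $t$, such that $\mu\in tR$, and $g=t^{-b}f(c+tZ)$ lies
in $R[Z]$ and has no $b$-fold point.

\emph{Types} II \emph{and} III: an exponent $n\in\ZZ^l$, such that $G=-f(c)$ and
$\mu^p$ lie in $x^nR$, and $\omega=x^{-n}dG$ is non-zero in
$\Omega_R(\log x)\otimes R/\m$. In type III we also require $n\le0$, and we waive
the condition on $\omega$ if $n=0$.
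\end{definition}

\begin{parrafo}\label{remarks}
We shall use three simple observations.

1) If $t^{-b}f(c+tZ)\in\calo_v[Z]$, then $v(t)\le\slope(c)<v(\mu)$. So in type I
we have $\mu/t\in\m$.

2) If $G=ux^n$, then $\omega=du+u\sum n_i\,dx_i/x_i$. This is non-zero at the
closed point if $(x,u)$ is part of a regular system of parameters. It is also
non-zero if $u$ is a unit and either $n\notin p\ZZ^l$ or the residue of $u$ is
not a $p$-th power.

3) A solution involves $v$ only through the condition that $\calo_v$ dominates
$R$. Write $R$ as the local ring of a smooth affine variety $Y$ along a
subvariety $C$. After shrinking $Y$, the same $x$, $c$, and $t$ or $n$, satisfy
all the other conditions at every point of $C$.
\end{parrafo}

\begin{lemma}\label{divisor}
In a solution of type {\rm I}, let $t_0\in K^\times$ be such that
$t_0^{-b}f(t_0Z)\in R[Z]$. Then $c$ and $t$ lie in $t_0R$.
\end{lemma}

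\begin{proof}
For a root $\theta$ of $f$, both $\theta/t_0$ and $(\theta-c)/t$ are integral
over $R$. Suppose that $t_0/t$ vanishes at a prime $P$ of height one. Then
$c/t\in R_P$, and $g(Z-c/t)=t^{-b}f(tZ)$ has its $j$-th coefficient in $P^jR_P$.
So $g$ has a $b$-fold point, a contradiction. Hence $t\in t_0R$. Now $c/t_0$ is
integral over $R$, so it lies in $R$.
\end{proof}

\begin{lemma}\label{ascent}
Let $K$ be finite over a subfield $K_0$ and contained in its henselization
$K_0^h$. For every finite $A\subset K^\times$ there is a finite
$A_0\subset K_0^\times$ such that each frame $(R_0,x)$ adapted to $A_0$ has an
essentially \'etale extension $(R,x)$ which is a frame of $K$ adapted to $A$.
\end{lemma}

\begin{proof}
Let $\calo_0=\calo_v\cap K_0$. The ring $\calo_v$ is a localization of some
$\calo_0[w]$, where the minimal polynomial $Q$ of $w$ lies in $\calo_0[Z]$ and
$Q'(w)$ is a unit (see \cite{KN}). Write each $a\in A$ as $a_0P_1(w)/P_2(w)$,
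with $a_0\in K_0$, $P_i\in\calo_0[Z]$ and $v(P_i(w))=0$. Let $A_0$ consist of the
$a_0$ and of the coefficients of $Q$ and the $P_i$. Take for $R$ the localization
of $R_0[w]$ at the center of $v$.
\end{proof}

The conditions on $g$, $\omega$ and $\mu$ in Definition \ref{problem} are
preserved by such an extension.

\begin{proposition}\label{attained}
If $v$ satisfies {\rm (M)} and $\rho(f)=\slope(c)$ for some $c\in K$, then the
problem $(A,f,\mu)$ has a solution.
\end{proposition}

\begin{proof}
Set $\rho=\rho(f)$ and $a_j=a_j(c)$. Consider first type I. If
$\rho\in\Gamma_v$, choose $t$ of value $\rho$, and a frame adapted to $A$, $t$,
$\mu/t$ and the $a_j/t^j$. A $b$-fold point of $g$ would give a $\gamma$ with
$\slope(c+t\gamma)>\rho$, so there is none.

If $\rho\notin\Gamma_v$, choose $i$ with $v(a_i)=i\rho$, and a frame adapted to
$A$, $\mu^i/a_i$, the $a_j$ and the $a_j^i/a_i^j$. Let $i\alpha$ be the exponent
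of $a_i$. The exponent of $a_j$ is at least $j\alpha$, and that of $\mu$ is at
least $\alpha$. This persists under toric blow-ups. Put
$\beta=\alpha-\lfloor\alpha\rfloor$. If $\sum\beta_j\ge1$, blow up a minimal set
$J$ with $\sum_J\beta_j\ge1$. One entry of $\beta$ is replaced by the smaller
number $\sum_J\beta_j-1$, and the others are kept or discarded. So we reach
$\sum\beta_j<1$, and $\beta\ne0$ because $\rho\notin\Gamma_v$. For
$t=x^{\lfloor\alpha\rfloor}$ all $a_j/t^j$ lie in $\m$, and $a_i/t^i$ has order
less than $i$. This is a solution.

In type II we have $\slope(c)=v(G)/p$, and in type III we have
$\slope(c)=\min(v(G)/p,0)$. In type III with $v(G)\ge0$, take a frame adapted to
$A$ and $G$, and $n=0$. In the other cases take a frame adapted to $A$, $G$ and
$\mu^p/G$, and write $G=ux^n$ with $u$ a unit. If $n\in p\ZZ^l$ and
$u\equiv h^p \bmod \m$, then $c+hx^{n/p}$ has larger slope than $c$. So
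\ref{remarks}, 2) applies.
\end{proof}

\begin{parrafo}\label{sequence}
Suppose that $\rho=\rho(f)$ is finite and not attained. Choose $c_i\in K$ whose
slopes $\rho_i$ increase strictly to $\rho$. By \ref{slopes},
$v(c_{i+1}-c_i)=\rho_i$. So $\rho_i\in\Gamma_v$, and $\Gamma_v$ is dense in
$\mathbb R$.

In this situation \emph{$v$ is not Abhyankar}. For if it were, $K^h$ would be
defectless \cite{Ku}, and so it would have no proper immediate algebraic
extension. The pseudo-Cauchy sequence $(c_i)$ has the roots of $f$ as limits, so
by \cite{Kap} it would have a limit in $K^h$. As $K$ is dense in $K^h$ and
$\rho<\infty$, it would have a limit $c\in K$, and then $\slope(c)\ge\rho$.
\end{parrafo}

\section{Translations in one variable.}

In this section $K=M(y)$, with $y$ transcendental over $M$. We assume that $v$ is
non-trivial on $M$, and that $\kappa_v$ is algebraic over the residue field of
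$M$. We study problems in which $f$ does not involve $y$. The value group
$\Gamma_M$ of $M$ is either dense or discrete, and the two cases need different
arguments.

\begin{proposition}\label{translation}
Assume that $\Gamma_M$ is dense and has rational rank $r(v)$. Given a finite
$A\subset K^\times$, there are a finite set $A'\supset A$ and a valuation $\eta$
of $K$, with $r(\eta)=r(v)$ and $\cd(\eta)=\cd(v)-1$, such that:

{\rm i)} If $\eta$ has a frame adapted to $A'$, then $v$ has one adapted to $A$.

{\rm ii)} If $(A,f,\mu)$ is a problem for $v$ with $f\in M[Z]$, then
$(A',f,\mu)$ is a problem for $\eta$. If the latter has a solution, so does the
former.
\end{proposition}

\begin{proof}
Let $\Pi\subset M[y]$ be the set of numerators and denominators of the elements
of $A$. The extension $\overline M(y)/\overline M$ is immediate, so the values
$v(y-\beta)$, $\beta\in\overline M$, have no maximum. Since $\Gamma_M$ is dense,
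we can choose $\beta\in\overline M$ and $\lambda\in M$ with
$$v(y-\alpha)<v(\lambda)<v(y-\beta)\quad\text{for every root $\alpha$ of a
member of $\Pi$.}$$
Let $\eta$ be the Gauss valuation of $\overline M(y)$ in the variable
$(y-\beta)/\lambda$. Its restriction to $K$ has the stated invariants. For the
roots $\alpha$ above, $\eta(y-\alpha)=v(y-\alpha)<v(\lambda)$. In particular
$\eta=v$ on $A$. Write $P(y+T)=\sum\Delta^j(P)T^j$. For $P\in\Pi$ and $j\ge1$ the
element
$$q_{P,j}=\lambda^j\Delta^j(P)/P$$
is an elementary symmetric function of the $\lambda/(y-\alpha)$, so
$\eta(q_{P,j})>0$. Let $A'$ consist of $A$ and these elements.

For $h\in k$ let $\tau_h$ be the $M$-automorphism $y\mapsto y+h\lambda$, and set
$v_h=v\circ\tau_h$. By factoring into linear factors over $\overline M$ we see
that
\begin{equation}\label{generic}
\text{for each $\varphi\in K$,}\quad v_h(\varphi)=\eta(\varphi)\quad
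\text{for all but finitely many $h$.}
\end{equation}
As $\tau_h$ fixes $f$, the slope of any $c$ for $\eta$ equals the slope of
$\tau_h(c)$ for $v$, for general $h$. So $\rho(f)$ does not increase when $v$ is
replaced by $\eta$, and $(A',f,\mu)$ is a problem for $\eta$.

Take an adapted frame, or a solution, for $\eta$, and spread it out to
$C\subset Y$ as in \ref{remarks}, 3). We may assume that the $q_{P,j}$ are
regular on $Y$ and vanish on $C$. Apply (\ref{generic}) to generators of
$\calo(Y)$ and of the ideal of $C$. It follows that for general $h$ the valuation
$v_h$ has a center on $C$. Let $R_h$ be the local ring of $Y$ at this center.

The ring $\tau_h(R_h)$ is dominated by $\calo_v$. It gives a frame adapted to
$\tau_h(A)$ and, in case ii), a solution of $(\tau_h(A),f,\tau_h(\mu))$. Finally,
$\tau_{-h}(P)/P=1+\sum_j(-h)^jq_{P,j}$ is a unit of $R_h$. Hence $a/\tau_h(a)$ is
a unit of $\tau_h(R_h)$ for every $a\in A$, including $\mu$.
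\end{proof}

\begin{center}{\bf The case of a discretely valued base.}\end{center}

If $\Gamma_M$ is discrete there may be no suitable $\lambda$. But the question is
then two-dimensional over the discrete valuation ring $\calo=\calo_v\cap M$.

\begin{lemma}\label{descent}
Assume that $\Gamma_M$ is discrete and that $v|_M$ satisfies {\rm (U)}. Let $S$
be a regular local ring with quotient field $K$, essentially of finite type over
$\calo$ and dominated by $\calo_v$. Then every finite subset of $S$ lies in a
regular model dominated by $S$.
\end{lemma}

\begin{proof}
Write $S=\calo[Y_1,\dots,Y_N]_{\mathfrak n}/\langle g_1,\dots,g_m\rangle$, where
the polynomials $g_i$ are part of a regular system of parameters. Let $\calo'$ be
a regular model of $M$ containing their coefficients, and put
$\mathfrak n'=\mathfrak n\cap\calo'[Y]$. The $g_i$ are linearly independent
modulo $\mathfrak n^2$, hence also modulo $\mathfrak n'^2$. So
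$R=\calo'[Y]_{\mathfrak n'}/\langle g_1,\dots,g_m\rangle$ is regular. The ring
$S\otimes_{\calo}M$ is a non-zero localization of the domain $R$. Hence
$R\subset S$, and $R$ has quotient field $K$. It contains the given finite set if
$\calo'$ is large enough.
\end{proof}

\begin{proposition}\label{discrete}
Assume that $\Gamma_M$ is discrete and that $v|_M$ satisfies {\rm (U)}. Then $v$
satisfies {\rm (M)}, and every problem with $f\in M[Z]$ has a solution.
\end{proposition}

\begin{proof}
We may assume that $v(y)\ge0$. Let $\pi$ be a uniformizer of $\calo$, let $S_0$
be the local ring of $\calo[y]$ at the center of $v$, and let $(S_i,\m_i)$ be its
successive quadratic transforms along $v$. They are regular of dimension two, and
their union is $\calo_v$ \cite[Lemma 12]{Ab}. In each $S_i$ the element $\pi$ is,
up to a unit, a product of positive powers of one or two regular parameters,
which we call the \emph{boundary}. A non-zero element of $\calo_v$ divides a
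power of $\pi$ in $S_i$ for all large $i$, so it is a monomial in the boundary.

If $S_i$ dominates a regular model $R$, then a part of a regular system of
parameters of $S_i$ that lies in $R$ is also one for $R$. So Lemma \ref{descent}
gives (M). For the same reason the absence of $b$-fold points, and the conditions
in \ref{remarks}, 2), descend from $S_i$ to $R$.

\smallskip
\emph{Type} I. Rescaling $Z$ and $\mu$ by a power of $\pi$, assume that
$f\in\calo[Z]$. Fix $i_0$ such that $S_{i_0}$, with its boundary, is adapted to
$A$. Put $f_*=f$ if $f'\ne0$, and $f_*=f+\mu^bZ$ otherwise. Choose $h_1\ne h_2$
in $k$ so that both polynomials $f_\nu=f_*+h_\nu\mu^b$ are separable. Then
$$X=\Spec\widehat{S}_{i_0}[Z]/\langle f_1f_2\rangle$$
is a reduced excellent surface. By \cite{CJS} it becomes regular after a finite
sequence of blow-ups with regular, equimultiple centers in the singular loci.

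Call $(i,c,t)$ a \emph{state} if $i\ge i_0$, $c\in S_i$, $t\in S_i$ is a monomial
dividing $\mu$, and $g=t^{-b}f(c+tZ)\in S_i[Z]$. Define $g_\nu$ from $f_\nu$ in
the same way. Then $g_\nu\equiv g \bmod (\mu/t)^b$, and $\mu/t\in\m_i$ by
\ref{remarks}, 1). Let $S_i^*$ be the quadratic transform of $\widehat S_{i_0}$
that corresponds to $S_i$. It has the same completion as $S_i$. We construct
states for which $g_1g_2=0$ in $\Spec S_i^*[Z]$ is a localization of a stage of
the resolution of $X$, starting with $(i_0,0,1)$.

If $g$ has no $b$-fold point, we are done. Otherwise we may change $c$ so that
this point is $\langle\m_i,Z\rangle$. It is a $2b$-fold point of $g_1g_2$.
Consider the next center of the resolution that passes through it.

If the center is the point itself, pass to the state $(i+1,c,tz)$, where $z$
generates $\m_iS_{i+1}$.

If the center is a curve, both $g_\nu$ have multiplicity $b$ along it. So it lies
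over a boundary component $x_j=0$ on which $\mu/t$ vanishes, and
$g\equiv(Z-\gamma)^b$ modulo $x_j$, with $\gamma\in S_i^*/\langle x_j\rangle$.
The discrete valuation ring $S_i/\langle x_j\rangle$ is essentially of finite
type over a field, so its completion is separable over it. Since $\gamma$ is
purely inseparable, it lies in $S_i/\langle x_j\rangle$. Lift it to $S_i$. The
center is $\langle Z-\gamma,x_j\rangle$, and we pass to the state
$(i,c+t\gamma,tx_j)$.

Each step uses at least one blow-up of a finite sequence, so the process stops.

\smallskip
\emph{Types} II \emph{and} III. In type III we are done as soon as $G=-f(c)$ lies
in $\calo_v$ for some $c$, so assume that this does not happen. We claim that for
every $i$ there is a $c$ with
$$G=u\,y_1^{n_1}y_2^{n_2},$$
where $u$ is a unit of $S_i$, the pair $y_1,y_2$ is a regular system of
parameters that includes the boundary, and:

a) $(n_1,n_2)\notin p\ZZ^2$, or the residue $\bar u$ is not a $p$-th power;

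b) a parameter outside the boundary has exponent $0$ or $1$;

c) in type III the exponents of the boundary are $\le0$.

For $i=0$ take a $c$ of largest slope among the elements of $M$. It exists
because $\Gamma_M$ is discrete, and a) follows as in Proposition \ref{attained}.
To pass to $S_{i+1}$, say that $z=y_2/y_1\in\calo_v$. Then
$G=uz^{n_2}y_1^{N}$ with $N=n_1+n_2$, and $N\le0$ in type III. The claim is clear
unless $z$ is a unit, $p$ divides $N$, and $uz^{n_2}\equiv h^p \bmod \m_{i+1}$
for some $h\in S_{i+1}$.

In that case the boundary is $y_1$, and $N<0$ in type III. By a), the absolute
differential of $\bar uz^{n_2}$ vanishes nowhere on
$\Spec (S_i/\m_i)[z,z^{-1}]$. So $y_1$ and $uz^{n_2}-h^p$ form a regular system
of parameters. Replace $c$ by $c+hy_1^{N/p}$. Then $G$ becomes $y_1^Ny_2'$, with
$y_2'\equiv uz^{n_2}-h^p \bmod y_1$. This proves the claim.

Take $i$ large and descend to a frame $(R,x)$ adapted to $A$, with $x$ the
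boundary. Let $x^n$ be the boundary part of $G$. By \ref{remarks}, 2), only the
condition on $\mu$ is missing. Since $v(x^n)\le p\slope(c)<v(\mu^p)$, it is
achieved by toric blow-ups, which preserve the other conditions.
\end{proof}

\section{Elimination of a generic variable.}

The solutions constructed in the next section involve one variable too many. We
show here that it can be given a general constant value. Some care is needed, as
Bertini's theorem is not available in characteristic $p$.

\begin{proposition}\label{gauss}
Let $(A,f,\mu)$ be a problem on $(K,v)$, and let $v'$ be the Gauss valuation of
$K(T)$. Then $\rho(f)$ is the same for $v$ and $v'$. There is a finite set
$A'\supset A$ in $K(T)$ such that, if $(A',f,\mu)$ has a solution for $v'$, then
$(A,f,\mu)$ has a solution for $v$.
\end{proposition}

\begin{proof}
For $\varphi\in K(T)$ we have $v(\varphi(h))=v'(\varphi)$ for all but finitely
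many $h\in k$. This gives the first assertion. Let $A'$ consist of $A$, $T$, and
generators of $K$ over $k$ chosen in $\calo_v$. Spread out a solution to
$C\subset Y$, where all these generators and $T$ are regular on $Y$. We shall
shrink $Y$ finitely many times before choosing $h$.

The derivation $\partial=\partial/\partial T$ of $\overline K(T)$ satisfies
$v'(\partial\varphi)\ge v'(\varphi)$. It induces $\partial/\partial T$ on the
residue field $\overline\kappa_v(T)$, which contains $k(C)$. So $dT\ne0$ on $C$,
and we may assume that $T\colon C\to\mathbb A^1$ is smooth. The fiber $Y_h$ of
$T$ is then smooth along $C_h=C\cap Y_h$, and transversal to $C$.

For general $h$, evaluation at $T=h$ maps $\calo(Y)$ into $\calo_v$, and the
ideal of $C$ into the maximal ideal. It therefore defines a point of $C_h$. Let
$R_h$ be the local ring of $Y_h$ at this point. Its image in $K$ generates $K$,
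so by comparing transcendence degrees we see that $R_h\to K$ is injective. Thus
$R_h$ gives a frame of $K$ adapted to $A$. Restrict $c$ and $t$ to $Y_h$. It
remains to check the conditions on $g$ and on $\omega$.

\smallskip
\emph{Type} I. Let $\bar g\in k(C)[Z]$ be the restriction of $g$. If it has two
different roots, we may assume that this holds over every point of $C$, and there
is nothing more to prove.

If $\bar g=(Z-\gamma)^b$ with $\gamma\in k(C)$, change $c$ so that $\gamma=0$.
For some $j$, the coefficient of $Z^{b-j}$ has order less than $j$ along $C$. We
may assume that its initial form along $C$ vanishes nowhere on $C$. By
transversality it has the same order in $R_h$, so there is no $b$-fold point.

In the remaining case $\bar g=(Z^q-w)^{b/q}$, where $q>1$ is a power of $p$ and
$w\notin k(C)^p$. Let $\theta\in\overline K$ be a root of $f$. The residue of
$(\theta-c)/t$ is a $q$-th root of $w$ in $\overline\kappa_v(T)$, so
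$\partial w=0$. As $dw\ne0$ and $\partial T=1$, the forms $dw$ and $dT$ are
independent on $C$, and we may assume that they are so at every point. Then
$Z^q=w$ is smooth in $C_h\times\mathbb A^1$. Hence $g$ has order at most $b/q$
over the closed point of $R_h$.

\smallskip
\emph{Types} II \emph{and} III. We may exclude the case $n=0$ of type III. It
suffices to show that $\omega$ and $dT$ are independent in $\Omega_Y(\log x)$ at
the generic point of $C$. Contraction with $\partial$ maps $\Omega_R(\log x)$
into $\calo_{v'}$. It sends $dT$ to $1$, and $\omega$ to
$\varepsilon x^{-n}\partial c$. In type II the latter is zero. In type III it has
positive value because, for a root $\theta$ of $f$,
$$v'(\partial c)=v'(\partial(c-\theta))\ge\slope(c)\ge v'(x^n)/p>v'(x^n).
\qedhere$$
\end{proof}

\section{The critical disc and projections.}

This section contains the main result, Theorem \ref{main}. We first attach to a
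regular model a projection whose good properties persist for nearby valuations.
We say that $a^\flat$ \emph{approximates} $a\ne0$ if $v(a-a^\flat)>v(a)$. The
elements approximated by members of a given subfield form a multiplicative group.

\begin{lemma}\label{projection}
Let $R$ be a regular model of a valued function field $(E,v)$, with regular
system of parameters $x_1,\dots,x_m$, where $m\ge2$. There is a subfield $M$ such
that $y=x_m$ is transcendental over $M$, the extension $E/M(y)$ is finite, and:

{\rm i)} $x_1,\dots,x_{m-1}$ and all units of $R$ are approximated by elements of
$M$.

{\rm ii)} The value of any element of $R$ is the value of an element of $M[y]$.

{\rm iii)} If real valuations $v_i$ of $E$ converge pointwise to $v$, then for
large $i$ the field $E$ lies in the henselization of $M(y)$ for $v_i$. In
particular this holds for $v$.
\end{lemma}

\begin{proof}
Lift a separating transcendence basis of $R/\m$ to get a subfield $k'\subset R$.
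Write $R/\m=k'(\bar z)$, and let $P$ be the minimal polynomial of $\bar z$. Take
$N\ge2$ with $v(\m^N)>v(x_1)$. By Newton's method there is a lifting $z\in R$ of
$\bar z$ with $P(z)\equiv x_1 \bmod \m^N$. Then $P(z),x_2,\dots,x_m$ is a regular
system of parameters. So $k'[z,x_2,\dots,x_m]$ is a polynomial ring, and its
localization $R_0$ at the prime below $\m$ has the same completion as $R$. Put
$M=k'(z,x_2,\dots,x_{m-1})$. Then i) is clear, and ii) holds because $R_0$ is
dense in $R$.

The ring $R$ is essentially \'etale over $R_0$, with the same residue field. So
it is a localization of $R_0[w]$, where $w\in\m$ is a root of a monic
$Q\in R_0[Z]$ and $Q'(w)$ is a unit. We may assume that $w\ne0$. The polynomial
$Q(w+Z)/Z$ has coefficients in $R$, and its constant term is a unit. As
$v_i\to v$ and $v(w)>0$, the Newton polygon shows that
$$v_i(w'-w)<v_i(w)$$
for large $i$ and for all the other roots $w'$ of $Q$. A conjugate of $w$ over
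the henselization has the same value as $w$, so it is none of the $w'$. Since $w$
is separable, it lies in the henselization.
\end{proof}

\begin{parrafo}\label{critical}{\bf The critical disc.}
Let $(K,v)$, $f$, $c_i$ and $\rho_i\to\rho$ be as in \ref{sequence}, and put
$t_i=c_{i+1}-c_i$. Let $E=K(s)$, and let $v_i$ be the Gauss valuation in the
variable $(s-c_i)/t_i$. Fix a root $\theta$ of $f$. For $\alpha\in\overline K$ we
have $v_i(s-\alpha)=\min(\rho_i,v(\theta-\alpha))$. So the $v_i$ converge
pointwise to the valuation $v_\infty$ given by
$$v_\infty(s-\alpha)=\min(\rho,v(\theta-\alpha)).$$
If $\rho\in\Gamma_v\otimes\QQ$, then $v_\infty$ has the same invariants $r$ and
$\cd$ as $v$. Otherwise both increase by one. In either case
$r(v_\infty)<\cd(v_\infty)$, since $v$ is not Abhyankar. Write
$$f(Z+s)=Z^b+a_1Z^{b-1}+\dots+a_b .$$
Then $v_i(a_j)\ge j\rho_i$ and $v_\infty(a_j)\ge j\rho$. The residue of
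$a_b/t_i^b$ for $v_i$ is a monic polynomial of degree $b$ in the residue of
$(s-c_i)/t_i$. So it is \emph{transcendental} over $\kappa_v$. The point is that
the single element $a_b=f(s)$ accounts for the new residue variable of all the
$v_i$ at once.
\end{parrafo}

\begin{theorem}\label{main}
Fix $r\ge1$ and $e\le\infty$. Assume that {\rm (M)} holds for all valued function
fields over $k$ with rational rank at most $r+1$ and $\cd\le e$. Let $(A,f,\mu)$
be a problem, of any type, on $(K,v)$, with $r(v)=r$. If $\cd(v)<e$, or if
$\cd(v)=e$ and $\rho(f)\in\Gamma_v\otimes\QQ$, then the problem has a solution.
\end{theorem}

\begin{proof}
We use induction on $\cd(v)$. By Proposition \ref{attained} we may assume that
$\rho=\rho(f)$ is not attained. By \ref{sequence} this covers the case
$\cd(v)=r$. We use the notation of \ref{critical}.

\smallskip
\emph{Step 1: a projection for $v_\infty$.} The valuation $v_\infty$ satisfies
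(M). Let $B\subset E^\times$ consist of the $a_j$, of $r$ elements of $K$ with
independent values, and of liftings to $K$ of a transcendence basis of
$\kappa_v$. Take a frame for $v_\infty$ adapted to $B$, whose parameters $x$ have
independent values (\ref{toric}). Their number is at most $r(v_\infty)$, while
the dimension $m$ of the local ring is at least $\cd(v_\infty)$. Complete them to
a regular system of parameters. Then $m\ge2$, and $x_m$ does not occur in the
monomials of $B$.

Lemma \ref{projection} gives a subfield $K_0=M(y)$ of $E$, and an approximation
$a^\flat\in M$ of each $a\in B$. We take $a_j^\flat=a_j$ if $a_j\in k$. Set
$$f^\flat=Z^b+a_1^\flat Z^{b-1}+\dots+a_b^\flat\in M[Z],\qquad
e_j=a_j-a_j^\flat .$$
Then $f^\flat$ has the shape required by the type of the problem, and
$v_\infty(e_j)>j\rho$.

\smallskip
\emph{Step 2: the choice of $v_i$.} Since $\Gamma_v$ is dense, there is a
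$\sigma\in\Gamma_v$ with $\rho<\sigma\le v(\mu)$ and
$v_\infty(e_j)+(b-j)\rho>b\sigma$ for all $j$. Fix $i$ so large that, for the
valuation $v_i$, we have $E\subset K_0^h$, each $a^\flat$ still approximates $a$,
and
\begin{equation}\label{margin}
v_i(e_j)+(b-j)\rho_i>b\sigma\qquad\text{for all $j$.}
\end{equation}
From now on $E$, $K_0$ and $M$ carry the valuation $v_i$. Choose $\mu_0\in K_0$
of value $\sigma$.

The field $K_0$ has rational rank $r$, and its invariant $\cd$ equals $\cd(v)$.
By the choice of $B$ and the last remark in \ref{critical}, the field $M$ also
has rational rank $r$, and its residue field has transcendence degree
$\trdeg_k\kappa_v+1$. So $K_0=M(y)$ is in the situation of Section 2.

\smallskip
\emph{Step 3: $\rho(f^\flat)\le\rho$.} Otherwise there are $\gamma$ with
$\rho<\gamma\le\sigma$, and $c\in K_0$ of slope at least $\gamma$ for $f^\flat$.
The roots of $f^\flat$ have value at least $\rho_i$, so $v_i(c)\ge\rho_i$. Now
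\begin{equation}\label{difference}
f(Z+s+c)-f^\flat(Z+c)=\sum_je_j(Z+c)^{b-j}.
\end{equation}
By (\ref{margin}), the coefficient of $Z^{b-\nu}$ on the right has value greater
than $b\gamma-(b-\nu)\rho_i\ge\nu\gamma$. Thus $s+c$ has slope at least $\gamma$
for $f$, contrary to the first assertion of Proposition \ref{gauss}.

\smallskip
\emph{Step 4: a solution for $f^\flat$.} Let $A'$ be given by Proposition
\ref{gauss} for $v_i$. Let $A_1\subset E^\times$ consist of $A'$ and of
$$\mu_0,\qquad \mu/\mu_0,\qquad a_j^\flat/t_i^j,\qquad e_jt_i^{b-j}/\mu_0^b .$$
All of these except possibly $\mu_0$ have non-negative value, and the last ones
have positive value. Let $A_0\ni\mu_0$ be attached to $A_1$ by Lemma
\ref{ascent}. By Step 3, $(A_0,f^\flat,\mu_0)$ is a problem on $K_0$.

If the value group of $M$ is discrete, this problem has a solution by Proposition
\ref{discrete}, as $M$ is covered by the hypothesis. If the value group is dense,
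Proposition \ref{translation} reduces it to a problem for a valuation with
rational rank $r$ and $\cd=\cd(v)-1<e$, which has a solution by induction.

Lemma \ref{ascent} now gives a frame $(R,x)$ of $E$ adapted to $A_1$, together
with $c$, and $t$ or $n$, which solve the problem for $f^\flat$ and $\mu_0$.

\smallskip
\emph{Step 5: back to $f$.} We claim that the same frame, with $s+c$ in place of
$c$, solves $(A',f,\mu)$. The condition on $\mu$ holds since $\mu\in\mu_0R$.

In type I, Lemma \ref{divisor} gives $c,t\in t_iR$. So by (\ref{difference}),
$$t^{-b}f(s+c+tZ)-t^{-b}f^\flat(c+tZ)\in(\mu_0/t)^bR[Z]\subset\m^bR[Z].$$
The two polynomials thus have the same $b$-fold points over $\m$, namely none.

In types II and III only $e_p$ can be non-zero, and $G$ changes by $-e_p$. If
$e_p\ne0$, the element $e_p/x^n=(e_p/\mu_0^p)(\mu_0^p/x^n)$ is a monomial in
$\m$. Therefore $x^{-n}de_p\in\m\,\Omega_R(\log x)$, and $\omega$ does not change
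at the closed point.

This proves the claim. Proposition \ref{gauss} now gives a solution on $(K,v)$.
\end{proof}

\section{On uniformization and monomialization.}

The results of Section 2 also allow us to weaken the hypothesis of Theorem
\ref{main} when $r=1$. The following argument uses the bound on the rational rank
in an essential way.

\begin{theorem}\label{UM}
If {\rm (U)} holds for all valued function fields over $k$ of rational rank at
most two, then so does {\rm (M)}.
\end{theorem}

\begin{proof}
We use induction on $\cd(v)$. Abhyankar valuations satisfy (M) by \cite{KK}, so
assume that $\cd(v)>r(v)$.

When $r(v)=2$, call a line $H\subset\Gamma_v\otimes\QQ$ \emph{special} if
$H\cap\Gamma_v$ is not cyclic and $\Gamma_v/(H\cap\Gamma_v)$ is cyclic. There is
at most one special line, since the intersection of $\Gamma_v$ with any other
line embeds in this cyclic quotient. If there is one, choose two elements of
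$\calo_v$ whose values lie strictly on opposite sides of it.

Take a regular model $R$ that contains these elements, and liftings of a
transcendence basis of $\kappa_v$. Its dimension is $\cd(v)\ge2$. Apply Lemma
\ref{projection}. By Lemma \ref{ascent} it suffices to prove (M) for $M(y)$,
which is in the situation of Section 2. If $\Gamma_M$ is discrete we use
Proposition \ref{discrete}. If it is dense and of rational rank $r(v)$, we use
Proposition \ref{translation} and induction.

There remains the case in which $r(v)=2$, the group $\Gamma_M$ is not cyclic, and
$H=\Gamma_M\otimes\QQ$ is a line. Then $\gamma=v(y-\alpha)\notin H$ for some
$\alpha\in\overline M$. For any other $\alpha'\in\overline M$, the value
$v(y-\alpha')=\min(\gamma,v(\alpha-\alpha'))$ is $\gamma$ or lies in $H$. So the
values of $M[y]$ lie in $H+\mathbb N\gamma$. It follows that $H$ is special. By
Lemma \ref{projection}, ii), all the values of $R$ lie on one side of $H$. This
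contradicts the choice of $R$, so the case does not occur.
\end{proof}

\section{Monoidal transformations. An example.}

We return to the statements of the Introduction. In II) and III), $\rho(f)$
refers to $f=Z^p-F$ and $f=Z^p-Z-F$ respectively.

\begin{corollary}\label{final}
Statements {\rm I), II)} and {\rm III)} hold for a real valuation $v$ in each of
the following cases. Moreover, $(R,x)$ can be taken adapted to any given finite
subset of $K^\times$.

{\rm i)} Property {\rm (M)} holds for all valued function fields over $k$. This
is so if varieties over $k$ have log resolutions.

{\rm ii)} $r(v)=1$, and every projective variety over $k$ admits a proper
birational morphism from a smooth variety.

{\rm iii)} $\cd(v)\le3$, for instance $\trdeg_kK\le3$, and
$\rho(f)\in\Gamma_v\otimes\QQ$. Here nothing else is assumed.
\end{corollary}

\begin{proof}
Theorem \ref{main} applies with $e=\infty$ in case i), and also in case ii), by
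Theorem \ref{UM}. For iii), a valued function field with $\cd\le3$ has
transcendence degree at most three over a trivially valued subfield. So it
satisfies (M), by resolution of threefolds over arbitrary fields \cite{CP} and
embedded resolution of surfaces \cite{CJS}. Thus the theorem applies with $e=3$.

In each statement $\rho(f)$ is finite, by \ref{slopes}. Choose $\mu$ with
$v(\mu)>\rho(f)$. Let $A$ contain $\mu$, and generators of a $k$-algebra of which
$S$ is a localization. A solution then has $S\subset R$, and this gives II) and
III).

For I), Lemma \ref{divisor} with $t_0=1$ gives $c,t\in R$. We may assume that
$t=x_{i_1}\cdots x_{i_N}$. As $a_j(c)\in t^jR$, the center
$\langle Z-c,x_{i_1}\rangle$ consists of $b$-fold points. The strict transform
lies in the chart with coordinate $(Z-c)/x_{i_1}$, where it is again defined by a
monic polynomial of degree $b$ over $R$. After $N$ such transformations the
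equation is $g$, which has no $b$-fold point.
\end{proof}

\begin{example}
Let $K=k(x_0,x_1)$, and define $x_2,x_3,\dots$ by
$x_i=x_{i+1}^p(1+x_{i+2})$. Let $R_i$ be the local ring of $k[x_i,x_{i+1}]$ at
the origin. Each $R_{i+1}$ is obtained from $R_i$ by $p$ quadratic
transformations. The union is the ring of a valuation with $v(x_i)=p^{-i}$, and
each element of $K^\times$ is a monomial in $x_i,x_{i+1}$ for large $i$. Take
$f=Z^p-x_0$. From $dx_i/x_i=dx_{i+2}/(1+x_{i+2})$ we get
$$dx_0=(\text{unit})\cdot x_0x_2\cdots x_{2i}\cdot\frac{dx_{2i}}{x_{2i}}
\qquad\text{in }R_{2i}.$$
If $x_0-c^p$ is a monomial in $R_{2i}$, it must divide $x_0x_2\cdots x_{2i}$.
Conversely, expanding $x_0$ in the $p$-basis $x_{2i},x_{2i+1}$ gives a $c$ for
which $x_0-c^p$ is a multiple of this product. Therefore
$$p\,\rho(f)=1+p^{-2}+p^{-4}+\dots=\frac{p^2}{p^2-1},$$
and the supremum is not attained. Here the normal form II) holds on every
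$R_{2i}$, but its monomial keeps growing with $i$. For the valuation $v_\infty$
of \ref{critical} the supremum is attained at $c=s$, and
$(s^p-x_0)^{p^2-1}/x_0^{p^2}$ has a transcendental residue.
\end{example}

\end{document}
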